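# Unstable modes of a collisional anisotropic quark-gluon plasma: exact bounds and oscillatory instabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the gluonic instabilities of a spheroidally deformed quark-gluon plasma with a Bhatnagar–Gross–Krook (BGK) collision kernel. For every oblate anisotropy, collision rate $\nu$ and wave number, we prove that a purely growing mode propagating off the anisotropy axis is strictly slower than the mode on the axis. Previously this was supported only by numerical evidence. It follows that the known long-wavelength threshold $\nu_c$ is exact for all purely growing modes, and that their growth rates lie below $\nu_c-\nu$. We then show that these modes do not exhaust the unstable spectrum. In a strongly oblate plasma, weak collisions destabilize the plasmon near the light cone, even at angles where this branch was believed to be stable. A sufficiently prolate plasma is unstable at every collision rate.

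## I. Introduction

A weakly coupled quark-gluon plasma with anisotropic parton momenta supports exponentially growing chromo-Weibel modes [1,2]. These modes drive the early evolution of the plasma and produce singularities in perturbative observables. They are usually studied with the distribution [2]

$$
f(\mathbf p)=f_{\rm iso}\Big(\sqrt{\mathbf p^2+\xi(\mathbf p\cdot\mathbf n)^2}\,/\lambda\Big),\tag{1}
$$

which is oblate for $\xi>0$ and prolate for $-1<\xi<0$. Without collisions, a Nyquist analysis finds only real or purely imaginary frequencies [3].

Schenke, Strickland, Greiner and Thoma [4] added a BGK kernel with rate $\nu$. For $\xi>0$ and $\mathbf k\parallel\mathbf n$, they found that a large enough $\nu$ removes the Weibel mode. Zhao, Qiu, Guo and Strickland [5] treated general propagation angles, where five structure functions are needed and the spectrum splits into $\alpha$-modes and $G$-modes. From a long-wavelength expansion of the static masses, with numerical checks of their signs, they obtained the threshold

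$$
\nu_c^2=m_D^2\,\frac{(3+\xi)\arctan\sqrt\xi-3\sqrt\xi}{4\xi^{3/2}} .\tag{2}
$$

They also gave numerical evidence that growth is fastest along $\mathbf n$. Both papers looked for instabilities only at imaginary frequency. The self-energy of Ref. [5] has since been used for the heavy-quark potential [6,7]. In Ref. [7], the collision rate needed to avoid a pinch singularity is found by numerical maximization over angle and wave number.

In this paper we prove an inequality between the dispersion functions off and on the axis. It holds for all $\xi>0$, all collision rates and wave numbers, and all frequencies on the positive imaginary axis. It establishes the dominance of the axial mode separately at each wave number, and shows that Eq. (2) is the exact global threshold for purely growing modes. We also prove that the model has two oscillatory instabilities, which a search at imaginary frequency cannot find.

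The paper is organized as follows. Section II sets up the dispersion equations. Section III writes the oblate structure functions as superpositions of isotropic ones. Section IV treats the purely growing modes and Sec. V the oscillatory ones. Section VI gives our conclusions and states what remains open. Two inequalities used in Sec. IV are proved in Apps. A and B.

## II. The dispersion equations from kinetic theory

We write $\omega=is$ and $\sigma=s+\nu$, and take $k>0$ throughout. A mode is unstable if ${\rm Re}\,s>0$. We call it *purely growing* if $s$ is real and *oscillatory* otherwise.

Choose an orthonormal frame $(\hat{\mathbf k},\mathbf e_1,\mathbf e_2)$ with $\mathbf n=t\hat{\mathbf k}+\tau\mathbf e_1$, where $0\le t\le1$ and $\tau=\sqrt{1-t^2}$. The parton velocity $\mathbf v$ has components $(u,v_1,v_2)$, and $x=\mathbf v\cdot\mathbf n$. Brackets denote the average over directions of $\mathbf v$. With $D=\sigma+iku$, the self-energy of Refs. [4,5] is

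$$
\Pi^{ij}=\Big\langle\frac{v^iZ^j}{D}\Big\rangle+\frac{\nu}{\mathcal W}\Big\langle\frac{v^i}{D}\Big\rangle\Big\langle\frac{Z^j}{D}\Big\rangle,
\qquad
\mathcal W=1-\nu\Big\langle\frac1D\Big\rangle=1-\frac{\nu}{2ik}\ln\frac{\sigma+ik}{\sigma-ik},\tag{3}
$$

where

$$
\mathbf Z=(s+iku)\mathbf U-i(\mathbf k\cdot\mathbf U)\mathbf v,\qquad
\mathbf U=m_D^2\frac{\mathbf v+\xi x\,\mathbf n}{(1+\xi x^2)^2}.
$$

We have ${\rm Re}\,\mathcal W>0$ for ${\rm Re}\,s>0$, and also $\mathcal W>0$ at $s=0$.

As in the collisionless theory [3], it helps to integrate by parts. Define

$$
\mu=\frac{m_D^2}{2(1+\xi x^2)},\qquad m^2=\langle\mu\rangle .
$$

Then $\mathbf U=2\mu\mathbf v-\nabla\mu$, with $\nabla$ the gradient on the unit sphere. Hence $\langle g\,\mathbf U\rangle=\langle\mu\nabla g\rangle$ for any smooth $g$.

The second term of $\Pi^{ij}$ contributes only to the longitudinal row. Using $\langle\mathbf Z\rangle=0$ and $iku=D-\sigma$, that whole row equals $is\langle Z^j/D\rangle/(k\mathcal W)$. The five structure functions of Ref. [5] are then $\alpha$ and

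$$
\gamma=T-\alpha,\qquad \beta=s^2L/\mathcal W,\qquad \tau\delta=sX,\qquad \tau\rho=sY/\mathcal W,
$$

with

$$
\begin{aligned}
T&=\Big\langle\mu\Big[1-\frac\nu D-\frac{(s\sigma+k^2)v_1^2}{D^2}\Big]\Big\rangle, &
L&=\Big\langle\mu\,\frac{1-u^2}{D^2}\Big\rangle,\\
X&=-\Big\langle\mu\,\frac{v_1(\sigma u+ik)}{D^2}\Big\rangle, &
Y&=-\Big\langle\mu\,\frac{v_1(su+ik)}{D^2}\Big\rangle .
\end{aligned}\tag{4}
$$

The function $\alpha$ is $T$ with $v_1$ replaced by $v_2$. After removing the nonzero factor $s^2/\mathcal W$ from the $G$-mode equation, the unstable modes are the zeros in ${\rm Re}\,s>0$ of

$$
\mathcal D_\alpha=s^2+k^2+\alpha,\qquad
\mathcal D_G=(\mathcal W+L)(s^2+k^2+T)-XY .\tag{5}
$$

On the axis, $t=1$, one has $X=Y=0$ and $T=\alpha$.

## III. Structure functions at imaginary frequency

In this section $\xi>0$, $s\ge0$ is real, and $\sigma>0$. Put $\psi_0=\arctan\sqrt\xi$. Taking $\tan\psi$ as integration variable shows that

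$$
\mu=\frac{m_D^2}{4\sqrt\xi}\int_{-\psi_0}^{\psi_0}\frac{{\rm d}\psi}{(\cos\psi+ix\sin\psi)^2}.\tag{6}
$$

Thus the oblate weight is a uniform superposition of isotropic weights boosted along $\mathbf n$ by imaginary rapidities. Here and in the appendices we use units in which $m_D^2=2\sqrt\xi$, and a bare $\int$ means $\int_{-\psi_0}^{\psi_0}{\rm d}\psi$.

Let $V=(1,i\mathbf v)$, and let $P,Q$ be real Euclidean four-vectors with positive time components. Since $\langle(V\cdot P)^{-2}\rangle=|P|^{-2}$, a Feynman parameter gives the familiar eikonal integral

$$
\Big\langle\frac1{(V\cdot P)(V\cdot Q)}\Big\rangle=\frac{y(c)}{|P||Q|},\qquad
y(c)=\int_0^\infty\frac{{\rm d}\eta}{\cosh\eta+c}=\frac{\arccos c}{\sqrt{1-c^2}},\tag{7}
$$

where $c=P\cdot Q/(|P||Q|)$. We need three derivatives of $y$:

$$
\Lambda=-y'=\int_0^\infty\!\frac{{\rm d}\eta}{(\cosh\eta+c)^2},\qquad
\Theta=\frac{(cy)'}2=\frac12\int_0^\infty\!\frac{\cosh\eta\,{\rm d}\eta}{(\cosh\eta+c)^2},\qquad
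\Xi=-\Theta' .
$$

All three are positive, strictly decreasing and strictly convex for $c>-1$. The equation $(1-c^2)y'=cy-1$ gives

$$
2c\Theta=1-\Lambda,\quad y=c+2(1-c^2)\Theta,\quad (1-c^2)\Xi=1-3c\Theta,\quad 2\Xi=2\Lambda+c\Lambda'.\tag{8}
$$

In particular, $c\Theta$ is increasing and strictly concave.

Differentiating Eq. (7) once in $P$ and once in $Q$ gives, for unit vectors,

$$
\mathcal E\equiv\Big\langle\frac{V\otimes V}{(V\cdot P)^2(V\cdot Q)^2}\Big\rangle
=-\Lambda\,\mathbb 1+2\Xi\,(P\otimes P+Q\otimes Q)-\Lambda'\,(P\otimes Q+Q\otimes P).
$$

Now set

$$
\kappa=\sqrt{\sigma^2+k^2},\qquad a=\sigma/\kappa,\qquad b=k/\kappa,\qquad \zeta=\nu/\sigma\in[0,1],
$$

and take $Q=(a,b\hat{\mathbf k})$, $\ell=(-b,a\hat{\mathbf k})$ and $P=(\cos\psi,\mathbf n\sin\psi)$. In the orthonormal basis $(Q,\ell,\mathbf e_1,\mathbf e_2)$, the vector $P$ has components $(c,p,r,0)$, where

$$
c=a\cos\psi+tb\sin\psi,\qquad p=-b\cos\psi+ta\sin\psi,\qquad r=\tau\sin\psi .
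$$

The components of $\mathcal E$ that we need are

$$
\mathcal E_{QQ}=1,\quad \mathcal E_{Q\ell}=2p\Theta,\quad \mathcal E_{Q1}=2r\Theta,\quad
\mathcal E_{\ell1}=2pr\Xi,\quad \mathcal E_{11}=2r^2\Xi-\Lambda,\quad \mathcal E_{22}=-\Lambda .
$$

Since $D=\kappa\,V\cdot Q$, Eq. (6) gives $\langle\mu\,V\otimes V/D^2\rangle=\int\mathcal E/(2\kappa^2)$. We insert $1=a\,V\cdot Q-b\,V\cdot\ell$ and $iu=b\,V\cdot Q+a\,V\cdot\ell$ into Eq. (4) and use Eq. (8). The result is

$$
\begin{aligned}
\alpha&=\int(c-\zeta a\cos\psi)\,\Theta,\qquad &
T&=\alpha+(1-\zeta a^2)\int r^2\Xi,\\
\kappa X&=\int pr\,\Xi, &
\kappa Y&=(1-\zeta a^2)\int pr\,\Xi-\zeta ab\int r\,\Theta,\\
\kappa^2L&=\int(c\Theta+p^2\Xi).
\end{aligned}\tag{9}
$$

Unless an argument is shown, $y,\Lambda,\Theta,\Xi$ are evaluated at $c$.

## IV. Dispersion relations for the purely growing modes

We take $\xi>0$ and begin with the $\alpha$-mode, for which $s$ may be complex. Symmetrizing $\Pi^{22}$ in Eq. (3) under $\mathbf v\to-\mathbf v$ gives

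$$
\alpha=\int_0^1{\rm d}u\,\frac{s\sigma A(u)-k^2B(u)}{\sigma^2+k^2u^2},\qquad
A=m_D^2\,\overline{\frac{v_2^2}{(1+\xi x^2)^2}},\qquad
B=m_D^2\,\xi tu\,\overline{\frac{v_2^2\,x}{(1+\xi x^2)^2}} .\tag{10}
$$

The bar is the average over the azimuth $\phi$ about $\hat{\mathbf k}$. Clearly $A\ge0$.

We also have $B\ge0$. At fixed $u$, one has $x=tu+\tau\sqrt{1-u^2}\cos\phi$ and $v_2^2\propto\sin^2\phi$. The weight of $x$ is therefore a semicircle centered at $tu\ge0$, or a point mass there if $\tau=0$. It gives each positive $x$ at least as much weight as $-x$, so the odd function $x/(1+\xi x^2)^2$ has nonnegative mean. Moreover $B=O(u^2)$ at small $u$, and axial symmetry about $\mathbf n$ gives

$$
\int_0^1B\,{\rm d}u=\frac{t^2\xi m_D^2}{2}\int_0^1\frac{x^2(1-x^2)}{(1+\xi x^2)^2}\,{\rm d}x=t^2\nu_c^2 .\tag{11}
$$

For $s=s_1+is_2$, Eq. (10) yields

$$
\frac{{\rm Im}\,\mathcal D_\alpha}{s_2}=2s_1+\int_0^1{\rm d}u\,
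\frac{A\,[\nu|\sigma|^2+k^2u^2(2s_1+\nu)]+2k^2B\,(s_1+\nu)}{|\sigma^2+k^2u^2|^2}.
$$

This is positive for $s_1>0$, so every unstable zero is real. The limit $s_2\to0$ shows that $\mathcal D_\alpha$ increases strictly along the positive real axis, where it tends to $+\infty$. There is thus at most one unstable zero, and it exists exactly when

$$
\frac{\mathcal D_\alpha(0^+)}{k^2}=1-\int_0^1\frac{B\,{\rm d}u}{\nu^2+k^2u^2}<0 .
$$

By Eq. (11), this defines a band $0<k<k_{\max}$ that is nonempty if and only if $\nu<t\nu_c$. For real $s\ge0$, $\sigma>0$ and $t>0$, Eqs. (10) and (11) also give

$$
\mathcal D_\alpha>k^2\big(1-t^2\nu_c^2/\sigma^2\big).\tag{12}
$$

The angular dependence follows from Eq. (9). At fixed $\psi$, the function $(c-\zeta a\cos\psi)\Theta(c)$ is strictly concave in $c$. The angles $\pm\psi$ sample it at $c=a\cos\psi\pm tb\sin\psi$, and the sum of these two values decreases with $t$. Hence $\mathcal D_\alpha$ is strictly decreasing in $t$ at fixed real $s$ and fixed $k,\nu$.

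We turn to the $G$-mode, again at real $s\ge0$ with $\sigma>0$. The difficulty is that the coupling $XY$ to the longitudinal field is destabilizing. Write

$$
S=\sin\psi_0,\qquad C=\cos\psi_0,\qquad N=bC+taS .
$$

In App. A we prove

$$
L>0,\qquad Y\ge0,\qquad 0\le X\le\frac{\kappa\tau S}{N}\,L .\tag{13}
$$

In App. B we prove

$$
\Phi(t)\equiv T-\frac{\kappa\tau S}{N}\,Y>\alpha\big|_{t=1}\qquad(0\le t<1).\tag{14}
$$

Because $\mathcal W>0$, these combine into our central inequality,

$$
\boxed{\;\frac{\mathcal D_G(s,k,t)}{\mathcal W+L}\;\ge\;s^2+k^2+\Phi(t)\;>\;\mathcal D_\alpha(s,k,1)\qquad(0\le t<1).\;}\tag{15}
$$

At $t=1$ the three expressions are equal.

Suppose that $\mathcal D_G$ vanishes at $s=\Gamma>0$ for some $t<1$. Then $\mathcal D_\alpha(\Gamma,k,1)<0$, so the axial equation has a root larger than $\Gamma$. Together with Eq. (12), this proves the following for every $\xi>0$ and $\nu\ge0$.

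- There is at most one unstable $\alpha$-mode at each $\mathbf k$, and it is purely growing. It occurs for some $k$ if and only if $\nu<t\nu_c$. Its rate increases strictly with $t$ and is less than $t\nu_c-\nu$.
- If a purely growing mode of either type exists at $(k,t)$ with $t<1$, then the axial mode with the same $k$ is unstable and grows strictly faster.
- Purely growing modes exist if and only if $\nu<\nu_c$, and all of them satisfy $\Gamma<\nu_c-\nu$.
- For $\nu\ge\nu_c$, both static dispersion functions are strictly positive at every $k>0$ and every angle. For $\nu<\nu_c$, they vanish at $t=1$, $k=k_{\max}$.

At $s=0$, the quantity $k^2\mathcal D_G/\mathcal W$ is the static denominator $(k^2+m_+^2)(k^2+m_-^2)$ of Refs. [5,7]. The last statement therefore identifies the pinch boundary of Ref. [7] with Eq. (2) exactly. For example, $\xi=1$ gives $\nu_c/m_D=\sqrt{\pi-3}/2\approx0.188$, the value tabulated there.

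## V. Dispersion relations for the oscillatory unstable modes

For ${\rm Re}\,\sigma>0$, the kernels multiplying $\mu$ in Eq. (4) are analytic in $s$ and jointly continuous in $\mathbf v$ and the parameters. Weak convergence of the probability measure $\mu\,{\rm d}\Omega/(4\pi m^2)$ therefore gives uniform convergence of $T/m^2$, $L/m^2$, $X/m^2$ and $Y/m^2$ on compact parameter sets. We use this to transfer zeros of $\mathcal D_G$ from the extreme distributions to finite anisotropy.

Consider first $\xi\to\infty$, in units with $m=1$. The measure becomes uniform on the circle $x=0$, where $u=\tau\cos\phi$ and $v_1=-t\cos\phi$. Define

$$
R=\sqrt{\sigma^2+\tau^2k^2},\qquad J=\frac1{R(R+\sigma)},
$$

with $R\sim\sigma$ at large $\sigma$. The circle averages of $1/D$, $1/D^2$, $\cos\phi/D^2$ and $\sin^2\phi/D^2$ are $1/R$, $\sigma/R^3$, $-i\tau k/R^3$ and $J$. Hence

$$
\begin{aligned}
L&=\frac{t^2\sigma}{R^3}+\tau^2J, &
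T&=1-\frac\nu R-t^2(s\sigma+k^2)\Big(\frac\sigma{R^3}-J\Big),\\
X&=t\tau\Big(\frac{\sigma^2+k^2}{R^3}-\sigma J\Big),\quad &
Y&=t\tau\Big(\frac{s\sigma+k^2}{R^3}-sJ\Big).
\end{aligned}\tag{16}
$$

At $\nu=0$ the determinant reduces to

$$
\mathcal D_G^{(0)}(\sigma)=1+(\sigma^2+k^2)(1+J)+\Big(1-\frac{t^2k^2}{R^2}\Big)J .
$$

Fix $0<t\le1$ and choose $k^2=2/[t(1+t)]$. At $\sigma=ik$ we have $R=itk$ and $J=-1/2$, so $\mathcal D_G^{(0)}=0$. This is where the collisionless plasmon crosses the light cone, a crossing noted in Ref. [3]. Using $\partial_\sigma J=-R^{-3}$, we find

$$
\partial_\sigma\mathcal D_G^{(0)}(ik)=-\frac{i}{2k\,q(t)},\qquad q(t)=\frac{t^2(1+t)}{2(2+t+t^2)} .
$$

The functions in Eq. (16) are analytic in $(\sigma,\nu)$ near $(ik,0)$. In contrast, $\mathcal W$ has a logarithmic singularity there, because collisions scatter charge into all directions, including the resonant one.

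Put $\mathcal L=\ln(1/\nu)$ and $\sigma=ik+\nu\mathcal Lw$, with $w$ in a compact subset of ${\rm Re}\,w>0$. As $\nu\to0$,

$$
\mathcal W=1+\frac{i\nu\mathcal L}{2k}+O(\nu\ln\mathcal L),\qquad s^2+k^2+T\to1 .
$$

Therefore, uniformly in $w$,

$$
\frac{\mathcal D_G}{\nu\mathcal L}\longrightarrow\frac{i}{2k}\Big(1-\frac{w}{q(t)}\Big).
$$

By Hurwitz's theorem there is a zero with $w\to q(t)$. It has ${\rm Re}\,s=\nu(\mathcal L\,{\rm Re}\,w-1)>0$ for small $\nu$. At any such fixed $\nu$, a second application of the theorem shows that the zero persists for all large finite $\xi$. We have proved the following.

- For every $0<t\le1$ and every sufficiently small $\nu/m>0$, an oscillatory unstable $G$-mode exists at $k=m\sqrt{2/[t(1+t)]}$ once $\xi$ is large enough. Taking $\xi\to\infty$ and then $\nu/m\to0$,

$$
|{\rm Re}\,\omega|\to k,\qquad {\rm Im}\,\omega\sim\frac{t^2(1+t)}{2(2+t+t^2)}\;\nu\ln\frac m\nu .\tag{17}
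$$

Reference [5] found no unstable $G$-mode for $t<1/\sqrt3$. Equation (17) shows that this restriction fails once complex frequencies are allowed. At $t=1$ the new mode is the longitudinal plasmon, which was classified as stable in Refs. [4,5].

Next we consider $\xi\to-1$. Here $m^2/m_D^2$ diverges, while $\mu/m_D^2$ stays bounded outside any neighborhood of $\mathbf v=\pm\mathbf n$. The measure therefore tends to two equal point masses at these directions. We distinguish two ranges of $\nu$.

For $0\le\nu\le m/2$, take $t=0$, where reflection symmetry gives $X=Y=0$ for every $\xi$. In the limit,

$$
s^2+k^2+T=s^2+k^2(1-m^2/\sigma^2).
$$

At $k=m$ and $s=m/4$, this is at most $(17/16-16/9)m^2<0$. It remains negative, uniformly in $\nu$, for $\xi$ close to $-1$. Since $s^2+k^2+T\to+\infty$ as $s\to\infty$, a purely growing mode exists.

For $\nu\ge m/2$, use units with $\nu=1$, so that $m^2\le4$. Set

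$$
t=1-\frac1{3k},\qquad s=ik+\frac{m^2w}{k},\qquad |w|\le1,
$$

and let $k$ be large. The beam at $\mathbf v=-\mathbf n$ has $D=1+i/3+O(1/k)$, and its values of $\sigma u+ik$ and $su+ik$ are bounded. The other beam has $|D|\ge k$. Both have $v_1^2=2/(3k)+O(k^{-2})$. Also $s\sigma+k^2=ik+O(1)$. Equation (4) then gives

$$
\frac T{m^2}=1-\frac1{2(1+i/3)}-\frac{i/3}{(1+i/3)^2}+O(1/k)=\frac{37-9i}{100}+O(1/k).
$$

Furthermore $L=O(m^2/k)$, $XY=O(m^4/k)$ and $\mathcal W=1+O(k^{-1}\ln k)$. Consequently, uniformly for $0<m^2\le4$,

$$
\frac{\mathcal D_G}{m^2}\longrightarrow2i(w-w_0),\qquad w_0=\frac{9+37i}{200}.\tag{18}
$$

On the circle $|w-w_0|=1/50$, the limit has modulus $1/25$. Fix $k=K$ so large that the error on this circle is below $1/50$. At this $K$, replacing the two beams by the distribution (1) adds an error below $1/50$ when $\xi$ is close enough to $-1$. This is uniform in $m^2$, because $\mathcal D_G/m^2$ and its kernels extend continuously to $0\le m^2\le4$. Rouché's theorem now gives a zero with ${\rm Re}\,w>1/40$. Combining the two ranges of $\nu$ proves the following.

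- There is a $\xi_*\in(-1,0)$ such that, for $-1<\xi<\xi_*$, the plasma is unstable at every $\nu\ge0$. For $\nu\ge m/2$ it has an oscillatory mode with $k=K\nu$ and ${\rm Im}\,\omega>m^2/(40K\nu)$, where $K$ is an absolute constant.

This mode is a light wave traveling almost along the beams. Its amplification resembles the negative bremsstrahlung absorption known for anisotropic nonrelativistic electrons [8].

## VI. Conclusions

For the oblate BGK plasma, Eq. (15) and the monotonicity of $\mathcal D_\alpha$ reduce the search for the fastest purely growing mode to the anisotropy axis, at each wave number. This proves and strengthens the numerical finding of Ref. [5]. It also gives the bound $\Gamma<\nu_c-\nu$ and the exact range of collision rates in which the static propagator has no pole at $k>0$.

We also found that collisions create oscillatory instabilities. They destabilize the plasmon of a strongly oblate plasma, and no collision rate stabilizes a sufficiently prolate one.

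These results have three limitations. First, we have not excluded oscillatory $G$-modes in the oblate plasma for $\nu\ge\nu_c$. Our threshold and growth bounds cover all unstable $\alpha$-modes and all purely growing $G$-modes. Second, the existence proofs of Sec. V do not give numerical values for the anisotropies required. Third, as in Refs. [4,5], the background is held fixed, although collisions would relax it at the rate $\nu$. The mode (17) outgrows this relaxation by a logarithm, whereas the prolate mode at large $\nu$ needs a sustained anisotropy.

## Appendix A: Bound on the longitudinal coupling

We prove Eq. (13). A dot denotes $\partial_\psi$, and the subscripts $\pm$ denote values at $\psi=\pm\psi_0$. Define

$$
h=\sin(\psi+\psi_0)\ge0,\qquad \bar N=aS+tbC,\qquad \epsilon^2=\tau^2b^2=1-c^2-\dot c^{\,2}.
$$

Then $h_-=0$, $h_+=2SC$ and $c_\pm=aC\pm tbS$.

For $\psi>0$ we have $c(\psi)\ge c(-\psi)$. Since $\Theta$ and $\Xi$ decrease, $\int\Theta\sin\psi\le0$ and

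$$
X_1\equiv\int p\,\Xi\sin\psi=ta\int\Xi\sin^2\psi-b\int\Xi\sin\psi\cos\psi\ge0 .
$$

Equation (9) now gives $X=\tau X_1/\kappa\ge0$ and $Y\ge0$.

Next we use the identities

$$
Sp-N\sin\psi=-bh,\qquad -bp=tb\,\dot c+\epsilon^2\cos\psi,\qquad Sc+tb\,\dot h=\bar N\cos\psi .\tag{A1}
$$

Integrating $\Xi\dot c=-\dot\Theta$ by parts, we obtain

$$
S\kappa^2L-NX_1=\int(Sc\Theta-bph\,\Xi)
=\bar N\int\Theta\cos\psi-2tbSC\,\Theta_++\epsilon^2\int h\,\Xi\cos\psi .\tag{A2}
$$

The last term is nonnegative. Convexity and monotonicity of $\Theta$ give

$$
\int\Theta\cos\psi\ge\int\Theta(a\cos\psi)\cos\psi>2S\,\Theta(a).
$$

Thus (A2) is strictly positive provided $\bar N\,\Theta(a)\ge tbC\,\Theta_+$.

If $c_+\ge a$, this holds because $\bar N\ge tbC$. If $c_+<a$, then $\Theta_+\le a\Theta(a)/c_+$, since $c\Theta$ increases. The condition then follows from

$$
\bar Nc_+=tab+(a^2+t^2b^2)SC\ge tabC .
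$$

Hence $S\kappa^2L>NX_1\ge0$, which completes the proof of Eq. (13).

## Appendix B: Comparison with the axial mode

We prove Eq. (14). Since $\Phi(1)=\alpha|_{t=1}$, we must show that $\Phi(t)>\Phi(1)$ for $t<1$, at fixed $a,b,\zeta$.

By Eqs. (9) and (A1), and the relation $tN+\tau^2aS=\bar N$, we have $\Phi=(1-\zeta)\Phi_0+\zeta\Phi_1$, where

$$
\Phi_0=\int c\Theta+\frac{\epsilon^2}{bN}\int h\,\Xi\sin\psi,\qquad
\Phi_1=\frac bN\int(\bar N\Theta+\epsilon^2h\,\Xi)\sin\psi .\tag{B1}
$$

It suffices to treat $\Phi_0$ and $\Phi_1$ separately. We first reduce both to the single integral $H(t)=\int h\,\Theta$.

The relations $ch+\dot c\dot h=\bar N$ and $c\dot h-\dot ch=c_-$, together with Eq. (8), give

$$
\bar N\Theta+\epsilon^2h\,\Xi=\partial_\psi(\dot c\,h\,\Theta)+(1-c\Theta)h,\tag{B2}
$$

$$
\partial_\psi(hy)=2(\dot h-c\,c_-)\Theta+c_- .\tag{B3}
$$

Integrate (B2) against $\sin\psi$. Using $\dot c\cos\psi+c\sin\psi=tb$ and $\int h\sin\psi=C(\psi_0-SC)=2S^3C\,\Theta(C)$, we find

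$$
\Phi_1=-\frac{bF_1}{N},\qquad
F_1=tbH-2S^2C\big[S\,\Theta(C)+(tbC-aS)\Theta_+\big].\tag{B4}
$$

For $\Phi_0$, note that $bN=C-ac_-$ and $bNc-\bar N\sin\psi=a(\dot h-c\,c_-)$. Equations (B1) and (B3) then give

$$
bN\Phi_0=a\int(\dot h-c\,c_-)\Theta-F_1=aSC\,y_+-\psi_0(C-bN)-F_1 .
$$

Insert (B4), the first two identities of Eq. (8), and $a+S(tbC-aS)=Cc_+$. The result is

$$
\Phi_0=\psi_0-\frac{F_0}{N},\qquad F_0=tH+SC\,(bC-taS)\,\Lambda_+ .\tag{B5}
$$

Let $M_j=F_j(1)/N(1)$. Since $N(t)=tN(1)+(1-t)bC$, the inequality $\Phi_j(t)>\Phi_j(1)$ is equivalent to

$$
F_j(t)-tF_j(1)<(1-t)\,bC\,M_j,\qquad j=0,1 .\tag{B6}
$$

We bound both sides in terms of

$$
I=\int\Xi(a\cos\psi)\sin^2\psi>0 .
$$

For the right side, Eq. (B1) gives $M_0=\frac12\int\Lambda$ and $M_1=-\int\Theta\sin\psi$, both at $t=1$. Pairing $\pm\psi$ and using the convexity of $\Lambda$ and of $\Xi=-\Theta'$, we get

$$
M_0\ge\frac12\int\Lambda(a\cos\psi)=I+SC\,\Lambda(aC),\qquad M_1\ge bI .\tag{B7}
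$$

The equality here follows from the last identity of Eq. (8), which gives

$$
\partial_\psi[\sin\psi\cos\psi\,\Lambda(a\cos\psi)]=\Lambda(a\cos\psi)-2\sin^2\psi\;\Xi(a\cos\psi).
$$

For the left side, note that $\Xi(c)\sin\psi\le\Xi(a\cos\psi)\sin\psi$ for both signs of $\psi$. Since $h\ge0$, we have $-H'(t)=b\int h\,\Xi\sin\psi\le bCI$, and hence

$$
H(t)-H(1)\le(1-t)\,bCI .\tag{B8}
$$

Also, $c_+$ is affine and increasing in $t$. For $g=\Lambda$ or $g=\Theta$, monotonicity and convexity therefore give

$$
g_+(t)\ge g_+(1),\qquad g_+(t)-t\,g_+(1)\le(1-t)\,g(aC).\tag{B9}
$$

Applying (B8) and (B9) to (B4) and (B5), we find

$$
\begin{aligned}
F_0(t)-tF_0(1)&\le(1-t)\,bC\,\big[tI+SC\,\Lambda(aC)\big],\\
F_1(t)-tF_1(1)&\le(1-t)\,bC\,tbI-2(1-t)S^3C\,\big[\Theta(C)-a\,\Theta(aC)\big].
\end{aligned}
$$

The last bracket is nonnegative because $c\Theta$ increases. Since $tI<I$, comparison with (B7) proves (B6), and with it Eq. (14).
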